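# Free actions on labeled graphs, without duality or uniqueness theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bates, Pask and Willis proved a Gross–Tucker theorem for labeled graphs. They used it to show that $C^*(E,\mathcal L)\rtimes_r G\cong C^*(E/G,\mathcal L/G)\otimes\mathcal K(\ell^2G)$ for a free action with a fundamental domain. Their proof of this isomorphism uses a gauge-invariant uniqueness theorem, coactions and Katayama duality. We give a short proof from the definitions that uses none of these. It also shows that the full and reduced crossed products agree for every action that is free on the alphabet.

## 1. Setting and statement

**Labeled graphs.** A *labeled graph* $(E,\mathcal L)$ is a directed graph $E=(E^0,E^1,r,s)$ with a surjection $\mathcal L:E^1\to\mathcal A$. As in [BPW], every vertex receives an edge and emits a finite, nonzero number of edges.

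An *action* of a discrete group $G$ consists of actions on $E^0$, $E^1$ and $\mathcal A$ for which $r,s,\mathcal L$ are equivariant. The orbits form the quotient labeled graph $(E/G,\mathcal L/G)$. The action is *free* if it is free on $E^0$ and on $\mathcal A$.

A *fundamental domain* is a set $T\subseteq E^0$ that meets each orbit exactly once and has the following property: if two edges both start in $T$, or both end in $T$, and their labels lie in the same orbit, then their labels are equal.

Given a labeled graph $(F,\mathcal M)$ and maps $c,d:F^1\to G$, the *skew product* $(F\times_cG,\mathcal M_d)$ has vertex set $F^0\times G$, edge set $F^1\times G$, and
$$s(e,g)=(s(e),g),\qquad r(e,g)=(r(e),gc(e)),\qquad \mathcal M_d(e,g)=(\mathcal M(e),gd(e)).$$
The group acts on it by left translation in the second coordinate. The map $c$ is *label consistent* if $c=C\circ\mathcal M$ for some map $C$ from the alphabet to $G$.

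**The algebra.** For $X\subseteq E^0$ and a nonempty word $\mu$, let $r(X,\mu)$ be the set of endpoints of the paths labeled $\mu$ that start in $X$. Put $r(\mu)=r(E^0,\mu)$, and note that $r(X,\mu a)=r(r(X,\mu),a)$. The labeled graph is

- *weakly left-resolving* if $r(X\cap Y,a)=r(X,a)\cap r(Y,a)$ for all $X,Y\subseteq E^0$ and $a\in\mathcal A$;
- *set-finite* if, for each $a$, the edges leaving $r(a)$ carry only finitely many labels.

Assume both. Let $\mathcal B$ be either

1. the collection of all sets $r(\mu)$ together with $\emptyset$, or
2. the ring of sets that this collection generates.

A *family* for $(E,\mathcal L)$ consists of partial isometries $s_a$ ($a\in\mathcal A$) and commuting projections $p_X$ ($X\in\mathcal B$), with $p_\emptyset=0$, such that:

- **(R1)** $p_Xp_Y=p_{X\cap Y}$ if $X\cap Y\in\mathcal B$, and $p_X+p_Y-p_Xp_Y=p_{X\cup Y}$ if $X\cup Y\in\mathcal B$.
- **(R2)** $p_Xs_a=s_ap_{r(X,a)}$.
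- **(R3)** $s_a^*s_b=\delta_{a,b}\,p_{r(a)}$.
- **(R4)** $p_X=\sum_a s_ap_{r(X,a)}s_a^*$. By set-finiteness, only finitely many terms are nonzero.

The algebra $C^*(E,\mathcal L)$ is the universal $C^*$-algebra generated by a family. An action on $(E,\mathcal L)$ permutes the relations, so it induces an action on the algebra with $g\cdot s_a=s_{ga}$ and $g\cdot p_X=p_{gX}$.

Choice 1 gives the algebra of [BPW, Definition 2.10]. Choice 2 gives their labeled-space algebra $C^*(E,\mathcal L,\mathcal E(r,\mathcal L))$. Fix either choice for all labeled graphs; the proof covers both (see Section 8).

**Theorem 1.** *Let $G$ act freely on $(E,\mathcal L)$.*

**(a)** *Any choice of orbit representatives in $E^0$ and $\mathcal A$ determines maps $c,d:(E/G)^1\to G$ and an equivariant isomorphism*
$$(E,\mathcal L)\cong(E/G\times_cG,(\mathcal L/G)_d).$$

**(b)** *If there is a fundamental domain, the representatives can be chosen so that $c$ is label consistent and $d=1$.*

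**(c)** *If there is a fundamental domain and $(E,\mathcal L)$ is weakly left-resolving and set-finite, then the quotient has these two properties, and*
$$C^*(E,\mathcal L)\rtimes_rG\;=\;C^*(E,\mathcal L)\rtimes G\;\cong\;C^*(E/G,\mathcal L/G)\otimes\mathcal K(\ell^2G).$$

## 2. Earlier proofs, and what is new

Part (a) is the Gross–Tucker theorem for labeled graphs [BPW, Theorem 5.10], which extends [GT, Theorem 2.2.2]. Part (b) combines [BPW, Theorem 7.3 and Proposition 6.3]. The reduced isomorphism in (c) is their final result [BPW, Corollary 7.4].

To prove (c), they first correct the gauge-invariant uniqueness theorem of [BP]. They use it to identify the algebra of a skew product with a crossed product by a coaction, and then apply Katayama's duality theorem [Ka]. I know of no other proof for labeled graphs.

For ordinary directed graphs, the isomorphism is due to Kumjian and Pask [KP], who used groupoids. Kaliszewski, Quigg and Raeburn gave an elementary proof for the *full* crossed product, building an inverse map from strictly convergent sums of multipliers [KQR, Theorem 3.1]. Their treatment of the *reduced* crossed product still uses both the uniqueness theorem and Katayama duality [KQR, Corollaries 2.5 and 3.2].

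Later extensions use proper actions for topological graphs [DKQ] and coactions for separated graphs [ABD]. For ordinary graphs one can also pass from full to reduced through nuclearity and amenability of actions, as the introduction of [ABD] explains.

The contributions of this note are as follows.

- **A proof of (c) from the definitions.** It uses no uniqueness theorem, analysis of the fixed-point algebra, coaction, duality theorem, groupoid or nuclearity. Both steps rest on the identity $\sum_{|\mu|=n}s_\mu s_\mu^*=1$. The case $n=1$ identifies the full crossed product, and averaging over $n$ identifies it with the reduced one.
- **A further conclusion.** The full and reduced crossed products agree whenever the action is free on $\mathcal A$, with or without a fundamental domain (Proposition 4). This is not in [BPW].
- **The coaction theorem as a consequence.** The result [BPW, Theorem 6.7] is no longer an ingredient. It follows by restricting our isomorphism (Corollary 5).

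For (a) and (b) we use the classical idea, written in terms of equivariant maps to $G$. This removes the need for path lifting and gives $d=1$ directly.

Several ideas are borrowed. The map $\Phi$ in Section 5 is the labeled analogue of the map in [KQR, Theorem 3.1], and the splitting of the Hilbert space there is the discrete Stone–von Neumann argument. Section 6 uses Fell's absorption unitary. The averaging over word lengths is adapted from Exel's proof of the approximation property for Cuntz–Krieger Fell bundles [Ex, Section 6]. No theorem from these sources is assumed.

**Conventions.** The standard basis vectors of $\ell^2G$ are $\varepsilon_g$, and $\lambda_g\varepsilon_h=\varepsilon_{gh}$. The matrix unit $\theta_{g,h}\in\mathcal K=\mathcal K(\ell^2G)$ sends $\varepsilon_h$ to $\varepsilon_g$.

We need only the basic description of crossed products [BO, Section 4.1]. The algebra $B\rtimes G=\overline{\operatorname{span}}\{bu_g\}$ contains $B$ and is universal for covariant pairs. It has a faithful representation in which $B$ acts nondegenerately and the $u_g$ are unitaries. The reduced norm $\|\cdot\|_r$ is the supremum of the norms in the *regular representations*
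$$b(\eta\otimes\varepsilon_h)=\pi(h^{-1}\cdot b)\eta\otimes\varepsilon_h,\qquad u_g=1\otimes\lambda_g,$$
where $\pi$ is a representation of $B$.

## 3. Proof of (a) and (b)

**(a)** For a vertex or letter $x$, let $\kappa(x)$ be the unique element of $G$ that carries the representative of $Gx$ to $x$. For an edge, put $\kappa(e)=\kappa(s(e))$. In all three cases $\kappa(gx)=g\kappa(x)$. Hence
$$x\longmapsto(Gx,\kappa(x))$$
is an equivariant bijection on vertices, on edges and on letters, with inverse $(Gx,g)\mapsto g\kappa(x)^{-1}x$. Define
$$c(Ge)=\kappa(e)^{-1}\kappa(r(e)),\qquad d(Ge)=\kappa(e)^{-1}\kappa(\mathcal L(e)).$$
These do not change when $e$ is replaced by $ge$. The $G$-coordinates of $s(e)$, $r(e)$ and $\mathcal L(e)$ are $\kappa(e)$, $\kappa(e)c(Ge)$ and $\kappa(e)d(Ge)$, which are the formulas defining the skew product. ∎

**(b)** Take the fundamental domain $T$ as the set of vertex representatives. Suppose that $\mathcal L(e)=\mathcal L(f)=a$. The edges $\kappa(s(e))^{-1}e$ and $\kappa(s(f))^{-1}f$ start in $T$ and have labels in $Ga$, so their labels are equal. Freeness on $\mathcal A$ gives $\kappa(s(e))=\kappa(s(f))$. The same argument applies with $r$ in place of $s$. So there are equivariant maps $\sigma,\tau:\mathcal A\to G$ with
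$$\kappa(s(e))=\sigma(\mathcal L(e)),\qquad \kappa(r(e))=\tau(\mathcal L(e)).$$
Take $\sigma^{-1}(1)$ as the set of representatives in $\mathcal A$, so that $\kappa=\sigma$ on $\mathcal A$. Then $d=1$, and $c=C\circ(\mathcal L/G)$ with $C(Ga)=\sigma(a)^{-1}\tau(a)$. ∎

## 4. Partitions of unity

For a word $\mu=a_1\cdots a_n$, put $s_\mu=s_{a_1}\cdots s_{a_n}$ and $q_\mu=s_\mu s_\mu^*$.

**Lemma 2.** *Let $C^*(E,\mathcal L)$ act nondegenerately on a Hilbert space $H$. For each $n\ge1$, the $q_\mu$ with $|\mu|=n$ are mutually orthogonal projections with strong sum $1$. Moreover*
$$q_\mu p_X=p_Xq_\mu,\qquad q_{b\mu}s_a=\delta_{a,b}\,s_aq_\mu. \tag{1}$$

*Proof.* By (R2), $p_Xq_\mu=s_\mu p_{r(X,\mu)}s_\mu^*$. This is self-adjoint, which gives the first identity. The second follows from it and (R3):
$$q_{b\mu}s_a=s_bq_\mu s_b^*s_a=\delta_{a,b}\,s_ap_{r(a)}q_\mu=\delta_{a,b}\,s_aq_\mu.$$

By (R3), the $q_a$ are mutually orthogonal projections. The range of $\sum_aq_a$ contains the range of every $s_a$. By (R4) it contains the range of every $p_X$, and hence of every $s_a^*=p_{r(a)}s_a^*$. Nondegeneracy gives $\sum_aq_a=1$.

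The general case follows by induction on $n$, because
$$q_{b\mu}q_{a\nu}=\delta_{a,b}\,s_aq_\mu q_\nu s_a^*,\qquad \sum_{|\mu|=n}q_{a\mu}=s_a\Big(\sum_{|\mu|=n}q_\mu\Big)s_a^*.\qquad∎$$

## 5. The full crossed product

Let $(F,\mathcal M)$ be a labeled graph and let $c=C\circ\mathcal M$. For $Y\subseteq F^0\times G$, define the slices $Y_g=\{v:(v,g)\in Y\}$. In the skew product $(F\times_cG,\mathcal M_1)$ we have
$$r(Y,(a,g))=r(Y_g,a)\times\{gC(a)\}. \tag{2}$$
It follows that the skew product is weakly left-resolving, or set-finite, exactly when $(F,\mathcal M)$ is. The standing assumptions on the graph also transfer, since $(v,g)$ emits and receives as many edges as $v$.

Iterating (2) shows that the ranges of words in the skew product are the sets $r(\mu)\times\{g\}$, possibly together with $\emptyset$. So if $\mathcal B$ indexes the projections for $(F,\mathcal M)$, those for the skew product are indexed by the sets $Y$ whose slices lie in $\mathcal B$, with at most one slice nonempty (choice 1) or finitely many nonempty (choice 2).

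**Proposition 3.** *Suppose that $(F,\mathcal M)$ is weakly left-resolving and set-finite. Put $A=C^*(F,\mathcal M)$ and $B=C^*(F\times_cG,\mathcal M_1)$. There is an isomorphism $\Phi:B\rtimes G\to A\otimes\mathcal K$ given by*
$$s_{(a,g)}\mapsto s_a\otimes\theta_{g,gC(a)},\qquad p_{X\times\{g\}}\mapsto p_X\otimes\theta_{g,g},\qquad u_g\mapsto1\otimes\lambda_g.$$

*Proof.* Given operators $S_a$ and $P_X$ with $P_\emptyset=0$, set
$$\tilde S_{(a,g)}=S_a\otimes\theta_{g,gC(a)},\qquad \tilde P_Y=\sum_gP_{Y_g}\otimes\theta_{g,g}. \tag{3}$$
We claim that *$(\tilde S,\tilde P)$ is a family for the skew product if and only if $(S,P)$ is a family for $(F,\mathcal M)$.*

The conditions of being partial isometries and commuting projections pass in both directions. So does (R1), because unions and intersections are computed slice by slice. By (2), the relations (R2)–(R4) for $(\tilde S,\tilde P)$ read
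$$\begin{aligned}
\big(P_{Y_g}S_a-S_aP_{r(Y_g,a)}\big)\otimes\theta_{g,gC(a)}&=0,\\
\delta_{g,h}\big(S_a^*S_b-\delta_{a,b}P_{r(a)}\big)\otimes\theta_{gC(a),gC(b)}&=0,\\
\sum_g\Big(P_{Y_g}-\sum_aS_aP_{r(Y_g,a)}S_a^*\Big)\otimes\theta_{g,g}&=0.
\end{aligned}$$
This proves the claim.

*Existence and surjectivity.* Apply the claim to the generators of $A$. We obtain a homomorphism $B\to A\otimes\mathcal K$. It is covariant for $1\otimes\lambda$, since $\lambda_k\theta_{g,h}\lambda_k^*=\theta_{kg,kh}$, and so it defines $\Phi$. Since $\theta_{g,h}\lambda_k=\theta_{g,k^{-1}h}$, the image of $\Phi$ contains every $s_a\otimes\theta_{g,h}$ and every $p_X\otimes\theta_{g,h}$. These generate $A\otimes\mathcal K$.

*Injectivity.* Represent $B\rtimes G$ faithfully on $H$, with $B$ nondegenerate. Let $H_g$ be the range of $\sum_aq_{(a,g)}$. Then $H=\bigoplus_gH_g$ by Lemma 2, and $u_gH_1=H_g$. Identify $H_1\otimes\ell^2G$ with $H$ by $\xi\otimes\varepsilon_g\mapsto u_g\xi$. Then $u_g=1\otimes\lambda_g$.

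By (R4), $p_{X\times\{g\}}$ projects onto a subspace of $H_g$. Hence, by (R3) and (2), the initial space of $s_{(a,1)}$ lies in $H_{C(a)}$. Its final space lies in $H_1$. Therefore
$$s_{(a,1)}=S_a\otimes\theta_{1,C(a)},\qquad p_{X\times\{1\}}=P_X\otimes\theta_{1,1}$$
for some operators $S_a,P_X$ on $H_1$. Conjugating by $u_g$, and adding over slices by (R1), shows that all the generators of $B$ are given by (3).

By the claim, $(S,P)$ is a family, so it defines a representation $\psi$ of $A$. Comparing generators shows that $(\psi\otimes\mathrm{id})\circ\Phi$ is the faithful representation we started with. Hence $\Phi$ is injective. ∎

## 6. Full equals reduced

**Proposition 4.** *Let $(E,\mathcal L)$ be weakly left-resolving and set-finite, and let $B=C^*(E,\mathcal L)$. If $G$ acts on $(E,\mathcal L)$ and the action on $\mathcal A$ is free, then the canonical map $B\rtimes G\to B\rtimes_rG$ is an isomorphism.*

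*Proof.* Represent $B\rtimes G$ faithfully on $H$, with $B$ nondegenerate. Let $z$ be the shift $\varepsilon_n\mapsto\varepsilon_{n+1}$ on $\ell^2\mathbb Z$. Since $z$ is unitary, the formulas
$$\rho(s_a)=s_a\otimes z\otimes1,\qquad \rho(p_X)=p_X\otimes1\otimes1,\qquad \rho(u_g)=u_g\otimes1\otimes\lambda_g$$
respect (R1)–(R4) and covariance. They define a representation $\rho$ of $B\rtimes G$ on $H\otimes\ell^2\mathbb Z\otimes\ell^2G$.

Conjugation by the unitary $\xi\otimes\varepsilon_n\otimes\varepsilon_h\mapsto u_h^*\xi\otimes\varepsilon_n\otimes\varepsilon_h$ turns $\rho$ into the regular representation built from $\pi(s_a)=s_a\otimes z$ and $\pi(p_X)=p_X\otimes1$. So $\|\rho(x)\|\le\|x\|_r$, and it suffices to prove that $\|x\|\le\|\rho(x)\|$.

By freeness there is an equivariant map $\kappa:\mathcal A\to G$. For a nonempty word $\mu$, let $\kappa(\mu)$ be the value of $\kappa$ on its *last* letter. Thus $\kappa(a\mu)=\kappa(\mu)$ and $\kappa(g\mu)=g\kappa(\mu)$. For $n\ge1$ define
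$$V_n\xi=\sum_{|\mu|=n}q_\mu\xi\otimes\varepsilon_n\otimes\varepsilon_{\kappa(\mu)}\qquad(\xi\in H).$$
By Lemma 2 the $V_n$ are isometries, and their ranges are mutually orthogonal. The identities (1), their adjoints, and $u_gq_\mu=q_{g\mu}u_g$ give
$$\begin{aligned}
\rho(p_X)V_n&=V_np_X,&\qquad \rho(s_a)V_n&=V_{n+1}s_a,\\
\rho(u_g)V_n&=V_nu_g,&\qquad \rho(s_a^*)V_{n+1}&=V_ns_a^*.
\end{aligned}$$

Now put $W_N=N^{-1/2}(V_1+\dots+V_N)$. This is an isometry. It intertwines $p_X$ with $\rho(p_X)$ and $u_g$ with $\rho(u_g)$. For the other generators the sums telescope:
$$\begin{aligned}
\rho(s_a)W_N-W_Ns_a&=N^{-1/2}(V_{N+1}-V_1)s_a,\\
\rho(s_a^*)W_N-W_Ns_a^*&=N^{-1/2}\big(\rho(s_a^*)V_1-V_Ns_a^*\big).
\end{aligned}$$
Both differences have norm at most $2/\sqrt N$.

The elements $x\in B\rtimes G$ with $\|\rho(x)W_N-W_Nx\|\to0$ form a closed subalgebra. It contains all $s_a$, $s_a^*$ and $p_X$, and it is stable under multiplication by each $u_g$. So it is all of $B\rtimes G$. For every $x$ we therefore have
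$$\|x\|=\lim_N\|W_Nx\|=\lim_N\|\rho(x)W_N\|\le\|\rho(x)\|.\qquad∎$$

**Proof of Theorem 1(c).** By (b), $(E,\mathcal L)$ is equivariantly isomorphic to $(E/G\times_cG,(\mathcal L/G)_1)$ with $c$ label consistent. By (2), the quotient is weakly left-resolving and set-finite. Proposition 3 gives the isomorphism, and Proposition 4 gives the equality. ∎

This completes the proof of Theorem 1.

## 7. The coaction theorem follows

Keep the notation of Proposition 3. The elements $s_a\otimes C(a)$ and $p_X\otimes1$ form a family in $A\otimes C^*(G)$, so they define a homomorphism $\delta:A\to A\otimes C^*(G)$. The trivial character of $G$ provides a left inverse.

Each monomial $w$ in the generators and their adjoints satisfies $\delta(w)=w\otimes g$ for some $g\in G$. This gives the coaction identity and nondegeneracy, so $\delta$ is a coaction.

In its standard concrete form [ABD, Section 2.3], the crossed product is
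$$A\rtimes_\delta G=\overline{\operatorname{span}}\{(\mathrm{id}\otimes\lambda)(\delta(x))\,(1\otimes\theta_{h,h}):x\in A,\ h\in G\}.$$
The dual action is conjugation by the right regular representation.

**Corollary 5** ([BPW, Theorem 6.7]). *There is an isomorphism $C^*(F\times_cG,\mathcal M_1)\cong C^*(F,\mathcal M)\rtimes_\delta G$ that carries translation to the dual action.*

*Proof.* Taking $x$ to be a monomial shows that $A\rtimes_\delta G$ is generated by the elements $s_a\otimes\theta_{C(a)h,h}$ and $p_X\otimes\theta_{h,h}$. Let $J\varepsilon_g=\varepsilon_{g^{-1}}$. The injective homomorphism $\operatorname{Ad}(1\otimes J)\circ\Phi|_B$ sends
$$s_{(a,g)}\mapsto s_a\otimes\theta_{g^{-1},\,C(a)^{-1}g^{-1}},\qquad p_{X\times\{g\}}\mapsto p_X\otimes\theta_{g^{-1},g^{-1}}.$$
These are exactly the generators just listed. Equivariance holds because $g\mapsto J\lambda_gJ$ is the right regular representation. ∎

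## 8. Remarks on the definitions and hypotheses

**Nonvanishing conditions.** Besides the equations (R1)–(R4), [BPW, Definition 2.10] requires $p_Xp_Y\ne0$ when $X\cap Y\ne\emptyset$, and $p_X\ne p_Y$ when $X\supsetneq Y$. These conditions hold for our universal family as soon as they hold for one family, and then they do not change the universal algebra.

To obtain such a family, take as an orthonormal basis the sequences $v_0a_1v_1a_2\cdots$ of vertices and labels read along infinite paths. Let $p_X$ project onto the sequences with $v_0\in X$. Let $s_a$ prefix $va$ if there is an edge labeled $a$ from $v$ to $v_0$, and let it give $0$ if there is none. The vertex $v$ is unique because the graph is weakly left-resolving. Relations (R1)–(R4) hold on each basis vector. The nonvanishing conditions hold because every vertex starts an infinite path.

**Why both choices of $\mathcal B$ are treated.** The two algebras are identified in [BPW, Theorem 2.11]. We have not used this identification because, read literally, the relations of choice 1 can be weaker.

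Take vertices $0,1,2,3$ and a loop labeled $a_0$ at $0$. For $i=1,2,3$, add an edge $0\to i$ labeled $a_i$ and a loop at $i$ labeled $b$. Setting $s_b=p_{\{1,2,3\}}=1$ and all other generators equal to $0$ satisfies (R1)–(R4) for choice 1. So the relation $p_{\{1,2,3\}}=p_{\{1\}}+p_{\{2\}}+p_{\{3\}}$ fails in the first universal algebra, although it holds in the second. Theorem 1 holds for both algebras.

**The fundamental domain is needed for the isomorphism in (c).** Let $E^0=\mathcal A=G=\mathbb Z/2$, with one edge from $g$ to $h$, labeled $g$, for each pair $(g,h)$. Translation is a free action. Every $r(\mu)$ equals $E^0$, so $C^*(E,\mathcal L)$ is the Cuntz algebra $\mathcal O_2$. The quotient has one vertex and one letter, so its algebra is $C(\mathbb T)$. The crossed product contains $\mathcal O_2$, whereas $C(\mathbb T)\otimes M_2$ does not. Proposition 4 needs no fundamental domain.
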